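# A pigeonhole proof of the optimal coding gain of unitary UFCP codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xia, Zhang and Dumitrescu determined, at every rate, the largest coding gain of a unitary space-time code obtained by uniquely factoring two QAM constellations. We give a short, self-contained proof. Whatever the factorization, the product of the two constellations is tiled by one, two or four rotated copies of the code. The upper bound then follows from the pigeonhole principle applied to two, three or five points. We also correct slips in the statement and close a gap in the original argument.

## 1. The theorem

### Constellations

Write $j=\sqrt{-1}$. The *energy* of a point is its squared norm. For $K\ge2$ put $m=2^{\lfloor K/2\rfloor-1}$ and

$$
b_K=2m-1,\qquad
a_K=\begin{cases}2m-1&K\text{ even},\\ 3&K=3,\\ 3m-1&K\ge5\text{ odd}.\end{cases}
$$

For $K\ne3$, the constellation $Q_K\subset\mathbb C$ consists of the points with odd integer coordinates in

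$$
[-a_K,a_K]\times[-b_K,b_K]\ \cup\ [-b_K,b_K]\times[-a_K,a_K].
$$

Put $Q_3=\{\pm1,\pm j\}\cdot\{1+j,\,1+3j\}$. These are the modified cross QAM constellations of [1]. They satisfy $|Q_K|=2^K$ and $jQ_K=Q_K$. Define

$$
E_K=a_K^2+b_K^2,\qquad s_K=4(b_K-1),\qquad t_K=4(a_K-1).
$$

Thus $E_K$ is the peak energy of $Q_K$.

| $K$ | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|
| $E_K$ | 2 | 10 | 18 | 34 | 98 | 170 |
| $s_K$ | 0 | 0 | 8 | 8 | 24 | 24 |
| $t_K$ | 0 | 8 | 8 | 16 | 24 | 40 |

The two *checkerboard halves* of $Q_K$ are the set where $\operatorname{Re}z\equiv\operatorname{Im}z\pmod4$ and its complement. Multiplication by $j$ exchanges them.

### The design problem

A *design* with $r\ge4$ bits consists of:

- a scale $\alpha>0$;
- a set $X\subseteq\{\pm1,\pm j\}$ of size $2^\delta$;
- integers $p,q\ge2$ with $p+q-\delta=r$;
- sets $Y_1,Y_2$ such that $(x,y)\mapsto y/x$ gives bijections $X\times Y_1\to Q_p$ and $X\times Y_2\to Q_q$.

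A pair $(X,Y)$ on which $(x,y)\mapsto y/x$ is injective is a *uniquely factorable constellation pair* (UFCP). The $2^r$ codewords of the design are

$$
U=\frac1{\sqrt{|x|^2+\alpha^2|y_1|^2+\alpha^2|y_2|^2}}
\begin{pmatrix}x&0\\0&\bar x\\ \alpha y_1&\alpha y_2\\-\alpha\bar y_2&\alpha\bar y_1\end{pmatrix},
\qquad x\in X,\ y_i\in Y_i. \tag{1}
$$

The *coding gain* is $G=\min_{U\ne V}|\det[U\ V]|$, taken over pairs of codewords.

**Theorem** ([1, Theorem 3], with the corrections in Section 7). *Let $r\ge4$. Put $\delta=0$ if $r\in\{4,10\}$ and $\delta=1$ otherwise. Put $p=\lceil(r+\delta)/2\rceil$, $q=\lfloor(r+\delta)/2\rfloor$, $H=E_p+E_q$, and*

$$
(A,B)=\begin{cases}
(H,\ H)&r=4,8,9,\\
(H,\ H-8)&r=5,6,10,\\
(H-s_q,\ H-s_q)&\text{other odd }r,\\
(H-s_q,\ H-t_q)&\text{other even }r.
\end{cases}
$$

*The largest coding gain among all designs with $r$ bits is*

$$
G_r=\frac{2^{\delta+2}}{(\sqrt A+\sqrt B)^2}.
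$$

*It is attained with these $\delta,p,q$, with $\alpha=(AB)^{-1/4}$, and with the following sets. If $\delta=0$, take $X=\{1\}$, $Y_1=Q_p$ and $Y_2=Q_q$. If $\delta=1$, take $X=\{1,j\}$ and let $Y_1,Y_2$ be any checkerboard halves of $Q_p,Q_q$.*

### Previous work and what is new

The problem, the optimal codes and the theorem are due to Xia, Zhang and Dumitrescu [1]; see also Xia's thesis [2]. The codes are built from Alamouti's matrix [3] and Ungerboeck's set partitioning [4]. Leung [5] later studied hexagonal analogues. I know of no proof of the theorem by a method other than that of [1].

That proof first solves an auxiliary minimum-distance problem and proves four energy lemmas. It then treats each $\delta$ by cases on where the neighbours of the corner points fall in the unknown factorization. Finally it compares the three resulting answers. It is supported by five appendices.

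The contribution here is a simpler proof.

- Lemma 1 eliminates the unknown sets $X,Y_1,Y_2$ at the outset. The same few test points then serve for every factorization.
- The gain of the optimal code is found by adding energy losses coordinate by coordinate.
- The argument covers $\delta=2$ with an 8-QAM factor. The bound used for this case in [1] can fail (Section 7).

As in [1], we optimize $\alpha$ by the AM–GM inequality and look at points near a corner. Pigeonhole arguments within the individual constellations also occur there. Our use of a tiling is in the spirit of the code–anticode bound [6]. No result from these sources is assumed.

Sections 2–5 prove the theorem. Section 6 proves the other two theorems of [1], on identifiability and full diversity.

## 2. Every code tiles the product constellation

Associate with the codeword (1) the point $z=(y_1/x,\ y_2/\bar x)\in Q_p\times Q_q$. Let $C$ be the set of these points. The first component of $z$ determines $x$ and $y_1$, so distinct codewords give distinct points.

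Let $L(z)=\begin{pmatrix}z_1&z_2\\-\bar z_2&\bar z_1\end{pmatrix}$. Then

$$
U=\frac1{\sqrt{1+\alpha^2\|z\|^2}}\begin{pmatrix}I\\ \alpha L(z)\end{pmatrix}\frac{\operatorname{diag}(x,\bar x)}{|x|}.
$$

The map $L$ is additive and $\det L(z)=\|z\|^2$. So if $V$ corresponds to $w$, subtracting one block column from the other gives

$$
|\det[U\ V]|=g(z,w):=\frac{\alpha^2\|z-w\|^2}{(1+\alpha^2\|z\|^2)(1+\alpha^2\|w\|^2)}. \tag{2}
$$

The function $g$ is invariant under unitary maps of $\mathbb C^2$.

**Lemma 1.** *Fix a design and let $n=2^\delta$. There are maps $c_1:Q_p\to\mathbb Z/n$ and $c_2:Q_q\to\mathbb Z/n$ such that every colour class of*

$$
\chi(z_1,z_2)=c_1(z_1)+c_2(z_2)
$$

*is a unitary image of $C$. If $n=4$, then $c_i(jz)=c_i(z)\pm1$.*

*Proof.* Dividing $X,Y_1,Y_2$ by an element of $X$ changes $C$ only by a unitary map. We may therefore assume that $X=\{1,\rho,\dots,\rho^{n-1}\}$, where $\rho^4=1$, and $\rho=j$ if $n=4$.

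The sets $Y_i,\rho^{-1}Y_i,\dots,\rho^{1-n}Y_i$ partition a constellation that is invariant under $\rho$. Multiplying this partition by $\rho^{-1}$ and comparing gives $\rho^{-n}Y_i=Y_i$. Hence we may define $c_i=\ell$ on $\rho^\ell Y_i$, for $\ell\in\mathbb Z/n$. Then

$$
C=\bigcup_\ell\ \rho^{-\ell}Y_1\times\rho^{\ell}Y_2=\chi^{-1}(0).
$$

The map $(z_1,z_2)\mapsto(\rho^\ell z_1,z_2)$ takes $C$ onto $\chi^{-1}(\ell)$. ∎

The gain formula in [1] has $y_2/x$ in place of $y_2/\bar x$. That convention only replaces $c_2$ by $-c_2$, so our proof covers both versions.

It is convenient to work with the *cost* $N=2/G$ and the mean

$$
M(u,v)=\Big(\frac{\sqrt u+\sqrt v}{2}\Big)^2 .
$$

This mean increases in each variable. For $u\ge v$ it lies between $(u+3v)/4$ and $(u+v)/2$. By AM–GM,

$$
(1+\alpha^2u)(1+\alpha^2v)\ge4\alpha^2M(u,v),\quad\text{with equality if }\alpha^4uv=1. \tag{3}
$$

Lemma 1 gives $G\le g(z,w)$ whenever $z\ne w$ have the same colour. By (2) and (3),

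$$
\boxed{\ N\ \ge\ \frac{8\,M(\|z\|^2,\|w\|^2)}{\|z-w\|^2}\quad\text{for any two distinct points of the same colour.}\ } \tag{4}
$$

Any $2^\delta+1$ points of $Q_p\times Q_q$ contain such a pair.

## 3. Facts about QAM

An *elbow* consists of a centre and two ends, with each end at distance $2$ from the centre and at distance $\sqrt8$ from the other end. In $Q_K$ we use the following elbow, with the centre listed first:

$$
(O_K,S_K,T_K)=\begin{cases}(a_K+b_Kj,\ \ O_K-2j,\ \ O_K-2)&K\ne3,\\ (1+j,\ \ 1+3j,\ \ -1+j)&K=3.\end{cases}
$$

The ends $S_K,T_K$ always have energies $E_K-s_K$ and $E_K-t_K$. The centre has energy $E_K$, except that $O_3$ has energy $2=E_3-t_3$. Let $P_K$ be any point of $Q_K$ with energy $E_K$.

**Lemma 2.** *Put $\Delta_K=E_{K+1}-E_K$.*

*(a) $s_K\le t_K\le s_{K+1}$ and $t_K\le E_K$. For $K\ge4$, $t_K\le E_K/2$.*

*(b) $\Delta_K$ is nondecreasing, and $E_{K+1}-t_{K+1}\ge E_K$.*

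*(c) $2E_K-\frac32t_K-\Delta_K\ge0$ unless $K\in\{2,5\}$.*

*Proof.* Part (a) follows from $b_K\le a_K\le b_{K+1}$ and the identities

$$
E_K-t_K=(a_K-2)^2+b_K^2,\qquad E_K-2t_K=(a_K-4)^2+b_K^2-8.
$$

For $K\le3$, parts (b) and (c) can be read from the table in Section 1. For $K\ge4$ we have $m\ge2$ and $a_{K+1}-2\ge a_K$, so the first identity gives $E_{K+1}-t_{K+1}\ge E_K$. We also have:

| $K$ | $E_K$ | $t_K$ | $\Delta_K$ | $2E_K-\frac32t_K-\Delta_K$ |
|---|---|---|---|---|
| even | $8m^2-8m+2$ | $8m-8$ | $5m^2-2m$ | $11m^2-26m+16$ |
| odd | $13m^2-10m+2$ | $12m-8$ | $19m^2-6m$ | $(7m-4)(m-4)$ |

Successive increments satisfy $5m^2-2m<19m^2-6m<5(2m)^2-2(2m)$, which completes (b). The last column is negative only when $K$ is odd and $m=2$, that is, when $K=5$. ∎

By (b), the sequence $E_K$ is convex. Therefore

$$
E_p+E_q\ \ge\ F(p+q),\qquad\text{where } F(n):=E_{\lceil n/2\rceil}+E_{\lfloor n/2\rfloor}. \tag{5}
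$$

## 4. No design does better

Put $N_r=2/G_r$ and $k=\lceil r/2\rceil$. The values in the theorem become

$$
N_r=\begin{cases}
M\big(F(r+1)-s_k,\ F(r+1)-t_k\big)&r=5,6,\text{ or }r\ge12\text{ even},\\
F(r+1)-s_k&r=7,\text{ or }r\ge11\text{ odd},
\end{cases} \tag{6}
$$

together with

$$
N_4=8,\qquad N_8=52,\qquad N_9=68,\qquad N_{10}=2M(68,60)\le128.
$$

For these four rates, $F(r+1)$ equals $12,52,68,132$ respectively. Hence $N_r\le F(r+1)$ for every $r$.

Now take an arbitrary design, with its own $\delta,p,q$, and write $W=E_p+E_q$. We show that $N\ge N_r$. We use only Lemma 1 and (4), which are symmetric in the two factors, so we may assume $p\ge q$.

### One colour: two points

Let $\delta=0$ and $h=\lfloor r/2\rfloor$, so that $q\le h$. One leg of the elbow in $Q_q$ joins points of energies $E_q$ and $E_q-t_q$. Give both points the first component $P_p$. By (4), (5) and Lemma 2(a),

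$$
N\ge2M(W,W-t_q)\ge2W-\tfrac32t_q\ge2F(r)-\tfrac32t_h. \tag{7}
$$

Since $F(r+1)=F(r)+\Delta_h$, it follows that

$$
N-F(r+1)\ge\begin{cases}2E_h-\frac32t_h&r\text{ odd},\\ 2E_h-\frac32t_h-\Delta_h&r\text{ even}.\end{cases}
$$

By Lemma 2, this is nonnegative unless $r=4$ or $r=10$. This explains the two exceptional rates in the theorem.

For $r=4$, (7) gives $N\ge8$. For $r=10$ and $p\ge6$, its first inequality gives $N\ge2E_p\ge196$. For $r=10$ and $p=q=5$, the pair $(O_5,O_5),(O_5,S_5)$ gives $N\ge2M(68,60)$.

### Two colours: three points

Let $\delta=1$, so that $q\le k$ and $W\ge F(r+1)$. Take any elbow in $Q_p\times Q_q$ whose points have energy at least $W/2$, and let $u,v$ be the energies of its ends. Then

$$
N\ge M(u,v). \tag{8}
$$

Indeed, two of the three points share a colour. If these are the ends, (8) is (4). Otherwise (4) gives $N\ge W\ge M(u,v)$.

Applying (8) to $\{P_p\}\times\{O_q,S_q,T_q\}$ gives

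$$
N\ge\beta(p,q):=M(W-s_q,\ W-t_q)\ge E_p.
$$

We claim that

$$
\beta(p,q)\ge N_r\quad\text{if } q<k,\ \text{ or } r\le6,\ \text{ or } r\ge12\text{ is even}. \tag{9}
$$

If $q<k$, Lemma 2(a) gives $t_q\le s_k$, so $\beta(p,q)\ge F(r+1)-s_k$. By (6), this suffices unless $r=8,9,10$. At those rates $p\ge6,6,7$ respectively, and $\beta(p,q)\ge E_p>N_r$. If $q=k$, then (9) is an equality by (6), apart from $r=4$, where it reads $12\ge8$.

This leaves $q=k$ at the following rates, for which we choose a different elbow.

- If $r=7$ or $r\ge11$ is odd, then $p=q=k$. Take centre $(O_k,O_k)$ and ends $(S_k,O_k),(O_k,S_k)$. Then (8) gives $N\ge W-s_k=N_r$.
- If $r=8,9,10$, one factor is $Q_5$. In that factor take centre $3+3j$ and ends $5+3j,\ 3+5j$. Fix a point of peak energy in the other factor. The three energies are $W-16\ge W/2$, $W$ and $W$, so $N\ge W\ge N_r$.

### Four colours: five points

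Let $\delta=2$, so that $p+q=r+2$. The five points

$$
(O_p,O_q),\quad(O_p,S_q),\quad(O_p,T_q),\quad(S_p,O_q),\quad(T_p,O_q)
$$

have mutual squared distances at most $8$. Two of them share a colour, so $N\ge M(u,v)$, where $u,v$ are their energies.

**Case $q\ne3$.** Here $p\ge4$. By Lemma 2 and (5), all five energies are at least

$$
W-t_p\ge E_{p-1}+E_q\ge F(r+1)\ge N_r.
$$

**Case $q=3$, $p\ge4$.** The first three energies are at least $E_p+2\ge E_{p-1}+10$. The last two are at least $E_{p-1}+2$. If the last two points share a colour, replace their common component $O_3$ by $S_3$. They still share a colour, and both energies rise by $8$. In every case,

$$
N\ge M(E_{p-1}+10,\ E_{p-1}+2)=\beta(p-1,3)\ge N_r.
$$

The last step is the numerical inequality (9) for the split $(p-1)+3=r+1$. It applies because either $r\le6$ or $3<k$.

**Case $p=q=3$.** Here $r=4$. Drop the subscripts and write $SO$ for $(S,O)$, and so on. Suppose $N<8$. By (4), two distinct points have different colours whenever their squared distance is at most $M(u,v)$.

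This forces $SS,SO,OS$ to have three different colours. It also forces each of $ST,TS,OO$ to have the fourth colour:

- For $ST$ and $TS$, the squared distances to the first three points are at most $12$, and all energies involved are at least $12$.
- For $OO$, the squared distances are $8,4,4$, while $M(4,20)\ge8$ and $M(4,12)\ge4$.

Put $e_i=c_i(O)-c_i(S)\in\mathbb Z/4$. Since $T=jO$, Lemma 1 gives

$$
e_1=\chi(OO)-\chi(SO)=\chi(ST)-\chi(SO)=\pm1.
$$

Likewise $e_2=\pm1$. If $e_1=e_2$, then $\chi(OS)=\chi(SO)$. If $e_1=-e_2$, then $\chi(OO)=\chi(SS)$. Both are contradictions, so $N\ge8=N_4$.

Thus $G\le G_r$ for every design.

## 5. The bound is attained

Take the design in the theorem. Put $d=2^{\delta+2}$ and $f(u)=1+\alpha^2u$.

Every squared distance in $C$ is a multiple of $d$. This is clear for $\delta=0$. For $\delta=1$, changing one real coordinate by $2$ switches checkerboard halves. Two points of $C$ therefore differ by twice an integer vector with even coordinate sum, and their squared distance is divisible by $8$.

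Let two distinct points of $C$ have energies $u,v\le H$ and squared distance $D$. Equality in (3) gives $G_r=\alpha^2d/(f(A)f(B))$. By (2), it suffices to prove

$$
f(u)f(v)\le\frac Dd\,f(A)f(B). \tag{10}
$$

**Distant pairs: $D\ge2d$.** We have $H^2\le2AB$. This is immediate in the first two lines of the definition of $(A,B)$. In the other two lines $q\ge4$, and Lemma 2(a) gives $A,B\ge3H/4$. Hence

$$
\frac{f(u)f(v)}{f(A)f(B)}\le\frac{f(H)^2}{f(A)f(B)}\le\frac{H^2}{AB}\le2.
$$

**Nearest pairs: $D=d$.** If $r=4,8,9$, then $A=B=H$, and (10) is trivial.

Suppose $r=5,6,10$. Distinct points of peak energy have squared distance at least $20$ in $Q_3$ and $Q_4$, and at least $8$ in $Q_5$. In each case this exceeds $d$, so $u$ and $v$ are not both $H$. All energies in $C$ are congruent to $4$ modulo $8$. Thus one of $u,v$ is at most $H-8$, and (10) follows.

At all other rates, $p,q\notin\{2,3,5\}$. The two points differ by $\pm2$ in exactly two real coordinates. By Lemma 2(a), the two smallest entries of the list

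$$
s_q,\ t_q,\ s_p,\ t_p \tag{11}
$$

are $H-A$ and $H-B$. By a *box* we mean the product of a defining rectangle of $Q_p$ with a defining rectangle of $Q_q$.

Suppose first that the points lie in a common box, with half-widths $\lambda_1,\dots,\lambda_4$. A point of this box with real coordinates $\zeta_i$ has energy

$$
H-\sum_i(\lambda_i^2-\zeta_i^2).
$$

In each coordinate where our two points differ, one of them has $|\zeta_i|\le\lambda_i-2$. It therefore loses at least $4(\lambda_i-1)$ of energy in that coordinate. The four numbers $4(\lambda_i-1)$ are exactly the list (11).

If the two losses fall on different points, the energies are at most $A$ and $B$, in some order. If they fall on the same point, the energies are at most $H$ and $A+B-H$, and

$$
f(H)f(A+B-H)=f(A)f(B)-\alpha^4(H-A)(H-B)\le f(A)f(B).
$$

Either way, (10) holds.

Suppose finally that there is no common box. Then in some factor $Q_K$, with $K\ge7$ odd, the points lie in different arms of the cross. Their coordinates differ by at most $2$, so their absolute coordinates in that factor are $(b_K+2,b_K)$ and $(b_K,b_K+2)$. Since $b_K+2\le a_K-2$, we get $u,v\le H-t_K\le B$, and (10) holds again.

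This completes the proof of the theorem. ∎

## 6. Identifiability and full diversity

Theorems 1 and 2 of [1] concern the code (1) for arbitrary finite UFCPs $(X,Y_1)$ and $(X,Y_2)$. The derivation of (2) used only $x\ne0$ and unique factorization. Thus $g=|\det[U\ V]|>0$ for codewords arising from distinct triples $(x,y_1,y_2)$.

**Identifiability.** If $Uh=Vh'\ne0$, then $[U\ V]$ is singular. So the two triples coincide, and then $h=h'$. A nonzero noiseless output therefore determines both the symbols and the channel.

**Full diversity.** Let the output be $\eta=Uh+\sigma\xi$, where $h\in\mathbb C^2$ and $\xi\in\mathbb C^4$ are independent standard complex Gaussian vectors. Its covariance is $UU^*+\sigma^2I$, so the maximum-likelihood receiver maximizes $\|V^*\eta\|$ over codewords $V$.

Complete $U$ and $V$ to unitary matrices $[U\ U_\perp]$ and $[V\ V_\perp]$. The receiver prefers $V$ to $U$ exactly when

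$$
\|V_\perp^*Uh+\sigma V_\perp^*\xi\|<\sigma\|U_\perp^*\xi\|.
$$

We have $|\det V_\perp^*U|=g$. For fixed $\xi$, the inequality therefore confines $h$ to an ellipsoid of volume $\frac{\pi^2}{2}\sigma^4\|U_\perp^*\xi\|^4/g^2$. This ellipsoid shrinks to the origin as $\sigma\to0$.

The density of $h$ is continuous and takes its maximum $\pi^{-2}$ at the origin. Also $\mathbb E\|U_\perp^*\xi\|^4=6$. Dominated convergence gives

$$
\Pr(U\to V)=\frac{3}{g^2}\,\mathrm{SNR}^{-2}+o(\mathrm{SNR}^{-2}),\qquad \mathrm{SNR}=\sigma^{-2}.
$$

This is Theorem 2 of [1], which is deduced there from the general asymptotics of Brehler and Varanasi [7].

## 7. Corrections to the original

Numbering and comments refer to the arXiv version of [1]. I have not compared them with the journal text.

**The statement.** Our theorem differs from the printed Theorem 3 in three places. In each, it agrees with another part of [1].

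1. For $r=4$, the printed scale $1/\sqrt2$ gives gain $2/9$ rather than $1/4$. The correct scale is $1/2$, as in Table I of [1].
2. For $r=8$, the printed general formula gives $1/22$, which Section 4 shows to be unattainable. The optimum is $1/26$, as in Property 2 and Table I of [1].
3. The optimal sets in Proposition 5 of [1] are described in words as checkerboard halves, but the list for $K=3$ and the index ranges for odd $K\ge7$ are misprinted. For $K=3$, a correct choice is $\{\pm(1+3j),\pm(1-j)\}$.

**A gap in the proof.** The argument for $\delta=2$ in [1, Property 3] assumes that each corner has two nearest neighbours. This fails in $Q_3$. At $r=4$, the resulting bound is used in the form $G\le2/(\sqrt5+\sqrt3)^2\approx0.127$, and this is false. Take

$$
X=\{\pm1,\pm j\},\quad Y_1=\{1+3j,\,1-j\},\quad Y_2=\{1+3j,\,-1-j\},\quad\alpha^2=\tfrac1{12}.
$$

Under either convention for $C$, the minimum squared distances are:

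| energies $u,v$ | 20, 20 | 20, 12 | 20, 4 | 12, 12 | 12, 4 | 4, 4 |
|---|---|---|---|---|---|---|
| minimum $D$ | 40 | 16 | 12 | 12 | 8 | 8 |

Here $g=12D/((12+u)(12+v))$, so $G=1/4$. Thus a design with $\delta=2$ ties with the optimum at $r=4$. The last case of Section 4 shows that none exceeds it.

## References

1. D. Xia, J.-K. Zhang and S. Dumitrescu, *Energy-efficient full diversity collaborative unitary space-time block code design via unique factorization of signals*, arXiv:1109.4173 (2011). Journal version: IEEE Trans. Inform. Theory 59 (2013), doi:10.1109/TIT.2012.2227453.
2. D. Xia, *Full Diversity Noncoherent Space-Time Block Codes Designs via Unique Factorizations of Signals*, thesis, McMaster University, 2011.
3. S. M. Alamouti, *A simple transmit diversity technique for wireless communications*, IEEE J. Select. Areas Commun. 16 (1998), 1451–1458.
4. G. Ungerboeck, *Channel coding with multilevel/phase signals*, IEEE Trans. Inform. Theory 28 (1982), 55–67.
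5. E. Leung, *Design of Energy-Efficient Uniquely Factorable Constellations for MIMO and Relay Systems*, Ph.D. thesis, McMaster University, 2015.
6. P. Delsarte, *An algebraic approach to the association schemes of coding theory*, Philips Res. Rep. Suppl. 10 (1973).
7. M. Brehler and M. K. Varanasi, *Asymptotic error probability analysis of quadratic receivers in Rayleigh-fading channels with applications to a unified analysis of coherent and noncoherent space-time receivers*, IEEE Trans. Inform. Theory 47 (2001), 2383–2399.
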